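\documentclass[a4paper,leqno,twoside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mt}{Main Theorem}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\de}{\partial}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
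\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Der}{Der}

\begin{document}

\title{Torelli and Schottky theorems for Macaulay polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Artinian reduction of a canonical curve of genus $g$ is apolar to a cubic
form in $g-2$ variables. For every curve of genus $g\ge 11$ and Clifford index
at least $3$, and for every reduction, we recover from this cubic, by an
explicit formula, the universal extension of the curve, and so the curve
itself if its Wahl map is surjective. For $g=10$ and $g\ge 12$ we show that the
cubics of canonical curves are dense in a component of an explicit
determinantal locus. The same formula recovers a Calabi-Yau $n$-fold, in a
sufficiently ample embedding, from one form of degree $n+1$.
\end{abstract}
\maketitle

\section{Introduction}

Apolarity attaches a hypersurface to an empty linear section of an
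arithmetically Gorenstein variety. In this paper we show that the variety can
often be rebuilt from that one hypersurface.

We call \emph{marked scheme} a pair $(X,\Lambda)$, where $X\subset\p^N$ is a
non-degenerate arithmetically Gorenstein (aG for short) scheme of dimension
$n\ge0$ and $\Lambda$ is a linear space of codimension $n+1$ disjoint from $X$.
Isomorphisms of marked schemes are projectivities. Let $T$ be the coordinate
ring of $\Lambda$, acting by differentiation on the dual polynomial ring $P$.
By Macaulay's theorem, the quotient of the coordinate ring of $X$ by the
equations of $\Lambda$ is
\[
A=T/F^\perp,\qquad F^\perp:=\{D\in T\mid D\cdot F=0\},
\]
for a form $F\in P$, unique up to a scalar. This is the \emph{Macaulay
polynomial} of $(X,\Lambda)$, and we compare such forms up to linear changes of
variables. If $n\geq 1$ and $\omega_X\cong\OO_X(s)$, then $F$ has degree
$d=s+n+1$. A canonical curve of genus $g$ gives a cubic in $g-2$ variables.

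The map $\alpha_X\colon\Lambda\mapsto F$ was studied by Ranestad and Schreyer
\cite{RS} and by Iliev and Ranestad \cite{IR1}, \cite{IR2}. De Poi and Zucconi
proposed in \cite{DZ3} to read the geometry of $X$ from it. They treated the
case of Fermat forms, which correspond to divisors on varieties of minimal
degree, see \cite{DZ1}, \cite{DZ2}, \cite{DZ3}; for canonical curves the next
case is in \cite{BCN}. Two basic questions remain, as for any period map. Does
$F$ determine $X$? Which forms $F$ occur?

To state our answer, let $F$ be a form of degree $d$ such that $F^\perp$
contains no linear form, and set
\[
\cG_F:=\{G\in P_{d+1}\mid (F^\perp)^2\cdot G=0\}.
\]
This space contains $P_1F$. If $G\in\cG_F$ and $Q\in F^\perp_2$, then $F^\perp$
kills $Q\cdot G$, so that $Q\cdot G=\ell_G(Q)\cdot F$ for a unique
$\ell_G(Q)\in T_1$. In the projective space $\p(\cG_F)$ of lines of $\cG_F$ we
consider $\Lambda_F:=\p(P_1F)$ and
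\begin{equation}\label{eq:XF}
X_F:=\bigl\{[G]\bigm| \exists H\in P_{d+2}\ \text{such that}\
Q\cdot H=\ell_G(Q)\cdot G\ \ \forall Q\in F^\perp_2\bigr\}.
\end{equation}
We recall that the \emph{Wahl map} of a curve $C$ is the map
$\wedge^2H^0(K_C)\to H^0(3K_C)$ given locally by
$a\,dz\wedge b\,dz\mapsto(ab'-ba')\,dz^3$.

\begin{mt}
Let $C\subset\p^{g-1}$ be a smooth canonical curve. Assume that $g\ge11$ and
$C$ has Clifford index at least $3$, or that $C$ is general of genus $g\ge7$.
Let $c$ be the corank of the Wahl map of $C$, let $\Lambda$ be any linear space
of codimension two disjoint from $C$, and let $F$ be the Macaulay cubic of
$(C,\Lambda)$. Then:
\begin{enumerate}
\item $\dim\cG_F=g+c$, and $X_F$ has a natural structure of aG scheme of
dimension $c+1$, disjoint from $\Lambda_F$;
\item the marked schemes with Macaulay polynomial $F$ which are not cones are,
up to isomorphism, the sections of $X_F$ by the linear spaces properly
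containing $\Lambda_F$;
\item if $c=0$, then $(C,\Lambda)\cong(X_F,\Lambda_F)$, and no other marked
canonical curve has cubic $F$;
\item if $c>0$ and $\Lambda$ is general, the marked canonical curves with cubic
$F$ depend on exactly $2c$ moduli.
\end{enumerate}
\end{mt}

See Theorem \ref{thm:main}. In particular, for $g\ge 7$ a general marked
canonical curve is determined by its cubic if and only if $g=10$ or $g\ge12$
(Corollary \ref{cor:generic}). For trigonal and tetragonal curves the cubic
loses many moduli, see Remark \ref{rmk:sharp}.

As for the second question, a general cubic does not come from a curve when
$g\ge8$, see \cite{IR2}. The inequality $\dim\cG_F\ge g$ is a determinantal
condition on $F$. We prove that, near the cubic of a curve as in (3), it
characterises the cubics of canonical curves (Theorem \ref{thm:schottky}).
Finally, formula \eqref{eq:XF} works in every dimension and degree: it recovers
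any Calabi-Yau manifold, embedded by a high power of an ample line bundle, from
any of its Macaulay polynomials (Theorem \ref{thm:cy}).

The closest earlier result is due to R\'ios Ortiz \cite{RO}. He proved that a
\emph{general} canonical curve of genus $10$ or at least $12$ is determined by
a \emph{general hyperplane section}, and he described what happens in genus
$8$, $9$ and $11$. A hyperplane section through $\Lambda$ determines $F$, so
(3) contains his theorem for genus $10$ and at least $12$. It starts from less
data, and it applies to every $\Lambda$ and to an explicit class of curves.
The cubics in genus $7$ and $8$ were studied through the Mukai varieties in
\cite{RS} and \cite{IR1}, and Jelisiejew \cite{J} detected those of genus $8$
by the square of the apolar ideal. For $g\ge11$ and $c>0$ the scheme $X_F$ is
the universal extension that Ciliberto, Dedieu and Sernesi \cite{CDS} construct
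from the curve.

Like \cite{W2}, \cite{CDS} and \cite{RO}, we use Pinkham's idea \cite{Pi} of
viewing an extension as a deformation of negative weight. The main point is
that such deformations of the Artinian ring $A$ are unobstructed (Theorem
\ref{thm:vanishing}). For the cone over $C$ the corresponding statement was
conjectured by Wahl \cite{W2} and proved by Arbarello, Bruno and Sernesi
\cite{ABS}. It does not pass formally to $A$, because each hyperplane section
brings in a higher cotangent module. We borrow from \cite{Vo} and \cite{ABS}
the plane model of degree $g$, the cubic scroll, and the quadrics through the
adjoint surface. We then work directly with syzygies, in a bigraded ring lying
over the scroll.

\section{Preliminaries}

We work over $\CC$. In this section $F\in P_d$ is a form in at least three
variables and $A=T/F^\perp$. We always assume that $F$ has \emph{property
$N_2$}: the ideal $F^\perp$ is generated by quadrics, and their syzygies are
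generated by the linear ones.

\subsection{Apolarity and cotangent modules}
The $T$-module $P$ is injective in the graded category, and the annihilator of
$F^\perp$ in $P$ is $T\cdot F\cong A$; see \cite{IK} and \cite[\S21.2]{Ei}. So
every homomorphism $F^\perp\to A$ of degree $-1$ has the form
$D\mapsto D\cdot G$ for a unique $G\in P_{d+1}$. This gives the well-known
isomorphism
\begin{equation}\label{eq:GF}
\cG_F\xrightarrow{\ \sim\ }\Hom_T(F^\perp,A)_{-1},\qquad G\mapsto\ell_G .
\end{equation}

Let $S\to R$ be a surjection of graded rings with kernel $I$, and let $M$ be a
graded $R$-module. Choose homogeneous generators $Q_i$ of $I$, and let $\cF$ be
the free $S$-module on symbols $[Q_i]$. Let $Z$ be the kernel of $\cF\to I$,
and let $Z_0\subset Z$ be generated by the \emph{Koszul relations}
$Q_i[Q_j]-Q_j[Q_i]$. We call \emph{cocycles} the elements of $\Hom(Z/Z_0,M)$,
and \emph{coboundaries} the restrictions of the maps $\cF\to M$. The quotient
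$\TT^2(R/S;M)$ does not depend on the choices. For surjections
$S\to S_0\to R$ the sequence
\begin{equation}\label{eq:JZ}
\TT^2(R/S_0;M)\to\TT^2(R/S;M)\to\TT^2(S_0/S;M)
\end{equation}
is exact, see \cite[\S3]{H}. We write
\[
\TT^1:=\coker\bigl(\Der(T,A)\to\Hom(F^\perp,A)\bigr),\qquad
\TT^2:=\TT^2(A/T;A).
\]

\begin{lem}\label{lem:low}
We have $\Hom(F^\perp,A)_j=0$, hence $\TT^1_j=0$, for $j\le-2$. If
$\TT^2_{-2}=0$, then $\TT^2_j=0$ for all $j\le-2$.
\end{lem}

\begin{proof}
Fix $0\ne a\in T_1$. Let $\psi\colon F^\perp_2\to\CC$ be a linear map such that
$\sum\psi(Q_i)\ell_i\in\CC a$ for every linear syzygy $\sum\ell_i[Q_i]$. We
claim that $\psi=0$. By $N_2$, it extends to a homomorphism $F^\perp\to T/(a)$,
so $\psi(Q)Q'\equiv\psi(Q')Q$ modulo $a$ for all $Q,Q'$. The quadrics of
$F^\perp$ generate an ideal of finite colength in $T/(a)$, so they span a space
of dimension at least two there. The claim follows.

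Since $A_1=T_1$, the claim gives $\Hom(F^\perp,A)_{-2}=0$. Now suppose
$\TT^2_{-2}=0$ and let $\lambda$ be a cocycle of degree $-3$. Then $a\lambda$ is
the coboundary of a map $\psi$ as in the claim. Thus $a\lambda=0$, so $\lambda$
vanishes on the linear syzygies, and $\lambda=0$. In the remaining degrees all
homomorphisms vanish, because $A_i=0$ for $i<0$.
\end{proof}

\subsection{Extensions of an Artinian Gorenstein ring}

\begin{df}
Let $W$ be a finite-dimensional vector space, placed in degree one. An
\emph{extension of $A$ by $W$} is a non-negatively graded $\sym W$-algebra $R$,
free as a module, together with a graded isomorphism $R/WR\cong A$.
\end{df}

Such a ring is Gorenstein and generated in degree one. The extensions with
$W\neq0$ are therefore the coordinate rings of the marked schemes with Macaulay
polynomial $F$, with $W$ the space of equations of $\Lambda$.

Write $R=S/I$, where $S=\sym R_1$. The minimal resolution of $R$ over $S$
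reduces modulo $W$ to that of $A$ over $T$. Hence $I$ and $F^\perp=I/WI$ have
the same graded Betti numbers, and
\begin{equation}\label{eq:base}
\Hom_S(I,A)=\Hom_T(F^\perp,A),\qquad \TT^2(R/S;A)=\TT^2 .
\end{equation}
We also note that the reduction map
\begin{equation}\label{eq:red}
\Hom_S(I,R)_{-1}\longrightarrow\Hom_S(I,A)_{-1}
\end{equation}
is injective. Indeed, for $0\ne\eta\in W$ the sequence
\[
0\to\Hom(I,R)_{j-1}\to\Hom(I,R)_j\to\Hom(I,R/\eta R)_j
\]
is exact, and $\Hom(I,R)_{-3}=0$. By Lemma \ref{lem:low} and induction on
$\dim W$ we get first $\Hom(I,R)_{-2}=0$, and then the injectivity.

Differentiation along $p\in R_1^*$ gives a homomorphism $\de_p\colon I\to A$ of
degree $-1$. We obtain a linear map
\[
\tilde\kappa\colon R_1^*\to\Hom(F^\perp,A)_{-1}.
\]
Its restriction to $T_1^*$ has cokernel $\TT^1_{-1}$. This restriction is
injective, since the quadrics of $F^\perp$ have no common zero in $\Lambda$.
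The induced map $\kappa\colon W^*\to\TT^1_{-1}$ is the \emph{Kodaira-Spencer
map} of the extension.

\begin{prop}\label{prop:ext}
Two extensions of $A$ by $W$ with the same Kodaira-Spencer map are isomorphic.
If $\TT^2_{-2}=0$, every linear map $W^*\to\TT^1_{-1}$ is the Kodaira-Spencer
map of an extension.
\end{prop}

\begin{proof}
Set $O_k:=\sym W/(W)^{k+1}$. Since $R$ and $R\otimes O_k$ agree in degrees at
most $k$, an extension is the same as a compatible system of graded flat
deformations of $A$ over the rings $O_k$. Those over $O_1$ are classified by
$\kappa$. For $k\ge2$, the obstruction to lifting from $O_{k-1}$ to $O_k$ lies
in $\TT^2_{-k}\otimes\sym^kW$. If it vanishes, the classes of liftings form a
torsor under $\TT^1_{-k}\otimes\sym^kW$; see \cite[\S10]{H} and \cite{Pi}. We
conclude by Lemma \ref{lem:low}.
\end{proof}

\begin{df}
A marked scheme is \emph{complete} if $\kappa$, or equivalently $\tilde\kappa$,
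is bijective.
\end{df}

\begin{cor}\label{cor:sections}
Let $(X,\Lambda)$ be complete, with Macaulay polynomial $F$. The marked schemes
with Macaulay polynomial $F$ which are not cones are, up to isomorphism, the
sections of $X$ by the linear spaces properly containing $\Lambda$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:ext}, every extension by a space $W'$ is the pull-back
of the extension given by $X$ along a linear map
$(W')^*\to W^*\cong\TT^1_{-1}$. If this map has a kernel, the pull-back is a
cone. If it is injective, the pull-back is a linear section through $\Lambda$.
This section is not a cone, because a vertex would give a non-zero element in
the kernel of its map $\tilde\kappa$.
\end{proof}

\subsection{The reconstruction formula}

\begin{prop}\label{prop:formula}
Let $(X,\Lambda)$ be complete, with Macaulay polynomial $F$. For every
$G\in\cG_F$ there are a unique $H\in P_{d+2}$ and unique scalars $\gamma_Q(G)$
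such that
\begin{equation}\label{eq:system}
Q\cdot H+\gamma_Q(G)F=\ell_G(Q)\cdot G\qquad\forall Q\in F^\perp_2 .
\end{equation}
The functions $\gamma_Q$ are quadratic forms on $\cG_F$ with zero set $X_F$.
With the scheme structure that they define, $(X_F,\Lambda_F)\cong(X,\Lambda)$.
\end{prop}

\begin{proof}
If $H$ and $H'$ belong to two solutions, then $D\mapsto D\cdot(H-H')$ is a
homomorphism $F^\perp\to T\cdot F\cong A$ of degree $-2$. It is zero by Lemma
\ref{lem:low}. So the scalars agree, and $H-H'\in T\cdot F$ vanishes by its
degree.

Let $R=S/I$ be the coordinate ring of $X$. By \eqref{eq:GF} and completeness,
the rule $\ell_{G_p}=\tilde\kappa(p)$ defines an isomorphism $R_1^*\to\cG_F$,
$p\mapsto G_p$. For $p\in T_1^*=P_1$ the Leibniz rule gives $G_p=pF$, so
$\Lambda$ goes to $\Lambda_F$. Let $\hat Q\in I_2$ be the quadric lifting
$Q\in F_2^\perp$. As these quadrics generate $I$, it suffices to solve
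\eqref{eq:system} for $G=G_p$ with $\gamma_Q(G_p)=\hat Q(p)$.

A homogeneous basis of $R$ over $\sym W$ has one element of degree $d$, and the
others have lower degree. Let $\tau\colon R\to\sym W$ be the coefficient of
that element, scaled so that on $R_d$ it is the pairing with $F$. It induces a
linear form $\tau_p$ on $R(p):=R/(w-p(w)\mid w\in W)$. The map $R_1\to R(p)$,
$v\mapsto v-p(v)$, kills $W$, so it defines a ring homomorphism
$\nu\colon T\to R(p)$.

The functional $\tau_p\nu$ vanishes on $T_j$ for $j<d$, and on $T_d$ it is
given by $F$. Let $-G\in P_{d+1}$ and $H\in P_{d+2}$ represent it on $T_{d+1}$
and $T_{d+2}$. The Taylor expansion of $\hat Q$ at $p$ gives
\[
\nu\bigl(Q+\ell+\hat Q(p)\bigr)=0,\qquad\text{where }\ell=\tilde\kappa(p)(Q).
\]
We multiply by $\nu(T_{d-1})$, then by $\nu(T_d)$, and apply $\tau_p$. We find
\[
Q\cdot G=\ell\cdot F,\qquad Q\cdot H-\ell\cdot G+\hat Q(p)F=0 .
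\]
The first equality says that $G=G_p$, and the second one is \eqref{eq:system}.
\end{proof}

\section{On the varieties with a given Macaulay polynomial}

Up to the end of Subsection \ref{ssec:main}, $(C,\Lambda)$ and $F$ are as in the
Main Theorem. We write $K=K_C$, $V=H^0(K)$ and $S=\sym V$. The canonical ring
is $R=S/I$, the pencil $W\subset V$ defines $\Lambda$, and $A=R/WR$. The Hilbert
function of $A$ is $(1,g-2,g-2,1)$ and its socle is $A_3$. Since $C$ has
Clifford index at least $3$, the theorems of Petri, Voisin \cite{Vo} and
Schreyer \cite{Sch} say that $I$ is generated by quadrics with linear syzygies.
So $F$ has property $N_2$.

\subsection{Plane models of degree $g$}

\begin{df}
A line bundle $L$ of degree $g-2$ on $C$ is \emph{good} if $h^0(L)=2$,
$h^0(K-2L)=0$, both $L$ and $M:=K-L$ are base point free, and $|M|$ maps $C$
birationally onto a plane curve whose singularities are double points.
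\end{df}

For a good $L$ we set $E:=H^0(L)$ and $U:=H^0(M)$. By the base point free pencil
trick, the multiplication $U\otimes E\to V$ is injective. We denote its image
by $UE$.

\begin{lem}\label{lem:good}
There is a good line bundle such that $W\not\subset UE$.
\end{lem}

\begin{proof}
The general point of every component of $Y:=W^1_{g-2}(C)$ is good. For $g\ge11$
and Clifford index at least $3$ this is Voisin's theorem
\cite[Proposition II.0]{Vo}, in the form given in \cite[\S2]{ABS}. For a general
curve of genus $g\ge7$ it follows from the Brill-Noether and Gieseker-Petri
theorems, together with the fact that a general $g^2_g$ maps a general curve
birationally onto a nodal curve \cite{EH}.

At a good point the tangent space to $Y$ is $(UE)^\perp\subset H^1(\OO_C)$. So
$Y$ has the expected dimension $g-6\ge1$, and its class is a positive multiple
of $\Theta^6$; see \cite[IV.4 and VII.4]{ACGH}. Take $0\ne\eta\in W$ and view it
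as a $1$-form on the Jacobian. Then
$\int_Yi\eta\wedge\bar\eta\wedge\Theta^{g-7}$ is a positive multiple of
$\int i\eta\wedge\bar\eta\wedge\Theta^{g-1}>0$. Hence $\eta$ is non-zero on the
tangent space at some good point, that is, $\eta\notin UE$.
\end{proof}

We fix such an $L$, a basis $e_0,e_1$ of $E$, and a basis $u_0,u_1,u_2$ of $U$,
indexed modulo $3$. We choose a splitting $V=UE\oplus V'$ and set
$m:=\dim V'=g-6\geq 1$. Let $\Sigma:=\sym U$, let $f\in\Sigma_g$ be the equation
of the plane model, and let $\fa\subset\Sigma$ be its saturated adjoint ideal.
At a double point the adjoint ideal has the analytic form $(y,x^\delta)$, so it
is a local complete intersection.

If $\varphi\colon C\to\p^2$ is the map given by $|M|$, adjunction gives the exact
sequence
\[
0\to\OO_{\p^2}(-3)\xrightarrow{\ f\ }\tilde\fa(g-3)\to\varphi_*K\to0 .
\]
Therefore
\[
\fa_{g-5}=0,\qquad\fa_{g-4}=E,\qquad\fa_{g-3}=V,\qquad\fa_{g-2}=H^0(K+M).
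\]
Moreover $H^1(\tilde\fa(g-4))=0$, because it is the kernel of a surjection
$H^1(L)\to H^2(\OO_{\p^2}(-4))$ between spaces of dimension three. So $\fa$ is
$(g-3)$-regular. Since $U\otimes E\to V$ is injective, the minimal resolution
of $\fa$ is
\begin{equation}\label{eq:HB}
0\to\Sigma(2-g)^{m+1}\to\bigl(E\otimes\Sigma(4-g)\bigr)\oplus
\bigl(V'\otimes\Sigma(3-g)\bigr)\to\fa\to0 .
\end{equation}

\subsection{The cubic scroll}
Consider the polynomial ring
\[
B:=\sym(E\oplus U\oplus V'),\qquad \deg E=(1,0),\quad\deg U=(0,1),\quad
\deg V'=(1,1).
\]
We have $B_{0,*}=\Sigma$ and $B_{1,1}=V$. The ring $S_0:=\bigoplus_jB_{j,j}$ is
the quotient of $S$ by the $2\times2$ minors of the matrix $(u_ie_j)$. It is the
coordinate ring of a cubic scroll containing $C$. We write $R=S_0/J$.

Let $\varepsilon\colon B\to\Sigma$ be the $\Sigma$-algebra homomorphism sending
the elements of $E$ and $V'$ to the corresponding adjoint forms. For
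$b\in B_{j,j}$, the restriction of $\varepsilon(b)$ to $C$ is the class of $b$ in
$R_j$ times the $j$-th power of an equation of the conductor divisor. So
$b\in J$ if and only if $f$ divides $\varepsilon(b)$. The relations in
\eqref{eq:HB} are elements
\[
\rho_0,\dotsc,\rho_m\in B_{1,2}\cap\ker\varepsilon .
\]

\begin{lem}\label{lem:koszul}
\begin{enumerate}
\item For $a\le2$, the kernel of $\varepsilon$ on $B_{a,*}$ is
$\sum_i\rho_iB_{a-1,*}$.
\item In the bidegrees $(a,*)$ with $a\le3$, every relation among the $\rho_i$
is a $B$-linear combination of Koszul relations. These have bidegree $(2,4)$.
\item There is a linear map $\theta\colon\Sigma_m\to B_{2,2}$ such that
$\varepsilon\theta(q)=fq$ for all $q$, and
$J_2=\bigoplus_i\rho_iE\oplus\theta(\Sigma_m)$.
\end{enumerate}
\end{lem}

\begin{proof}
The part of first degree $a$ of the Koszul complex of the $\rho_i$ is a complex
of finite free $\Sigma$-modules of length at most $a$. Localise it at a point of
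$\p^2$. There $\fa=(x,y)$, where either $x,y$ is a regular sequence or
$(x,y)=(1,0)$. After changes of bases, $B$ is a polynomial ring in variables
$t_1,\dotsc,t_{m+2}$, mapped by $\varepsilon$ to $x,y,0,\dotsc,0$, and the
$\rho_i$ are
\[
xt_2-yt_1,\ t_3,\ \dotsc,\ t_{m+2}.
\]
This is a regular sequence, and the quotient is the Rees algebra of $\fa$.

Hence the higher homology of our complex has finite length, and so has the
kernel of $\varepsilon$ on its $H_0$. For $a\le3$ the acyclicity lemma
\cite[Lemma 20.11]{Ei} shows that the complex is a resolution, which gives (2).
For $a\le2$ the module $H_0$ then has projective dimension at most two. So it
has no non-zero submodule of finite length, which gives (1).

By (1) and (2), the kernel of $\varepsilon\colon J_2\to f\Sigma_m$ is
$\bigoplus_i\rho_iE$. The image has dimension
$\binom{g-2}{2}-3-2(m+1)=\binom{m+2}{2}=\dim\Sigma_m$, and (3) follows.
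\end{proof}

\subsection{Linear equations in the Artinian reduction}
The next lemma contains all that we need to know about $A$. For $u\in U$ and
$e\in E$ we also write $ue$ for the class of the product in $A_1$.

\begin{lem}\label{lem:A}
\begin{enumerate}
\item Let $\chi\colon E\to A_1$ be linear, with
$(ue_1)\chi(e_0)=(ue_0)\chi(e_1)$ for all $u\in U$. Then $\chi$ is the
multiplication by a unique element of $U$.
\item Let $\chi\colon U\to A_1$ be linear, with $(ve)\chi(u)=(ue)\chi(v)$ for all
$u,v\in U$ and $e\in E$. Then $\chi$ is the multiplication by an element of $E$.
\item If $h\in\Sigma_2$ and $hee'=0$ in $A_2$ for all $e,e'\in E$, then $h=0$.
\item If $a\in A_1$ and $(ue)a=0$ for all $u\in U$ and $e\in E$, then $a=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For a line bundle $N$ on $C$, the module $\Gamma(N):=\bigoplus_jH^0(N+jK)$ is
maximal Cohen-Macaulay over the Gorenstein ring $R$. Its dual is $\Gamma(-N)$,
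and $\Ext^i_R(\Gamma(N),R)=0$ for $i>0$. Applying $\Hom_R(\Gamma(N),-)$ to the
Koszul resolution of $A$ over $R$, we get
\begin{equation}\label{eq:dual}
\Hom_R(\Gamma(N),A)=\Gamma(-N)/W\Gamma(-N).
\end{equation}

Next, $E$ generates $\Gamma(L)$ and $U$ generates $\Gamma(M)$. In degrees
$j\ge2$ this follows from the base point free pencil trick, since
$H^1(jK-L)=H^1(jK-M)=0$. In degree one, $EV$ has dimension
$2g-h^0(M)=h^0(K+L)$, while $UV=H^0(K+M)$ by \eqref{eq:HB}.

(1) The kernel of $E\otimes R\to\Gamma(L)$ is isomorphic to
$\Gamma(-L)=\Gamma(M)(-1)$. So it is generated by the elements
$e_0\otimes ue_1-e_1\otimes ue_0$. Hence $\chi$ defines a homomorphism
$\Gamma(L)\to A$ of degree one. By \eqref{eq:dual} the space of these is
$H^0(K-L)=U$.

(2) Let $\cK$ be the kernel of $U\otimes\OO_C\to M$, and extend $\chi$ to
$U\otimes R\to A$. We claim that $\chi$ kills $\Gamma(\cK)$. This is clear in
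degrees $\le0$ and $\ge3$. For degree two we twist by $2K$ the exact sequence
\[
0\to\OO_C(-2M)\to\wedge^2U\otimes\OO_C(-M)\to\cK\to0 .
\]
Since $H^1(2L)=0$ and $H^0(K+L)=EV$, the space $\Gamma(\cK)_2$ is spanned by the
products of $V$ with the elements $u\otimes ve-v\otimes ue$. So $\chi$ kills it.
Then $\chi(\Gamma(\cK)_1)\subset A_2$ lies in the socle, and it is zero. Thus
$\chi$ defines a homomorphism $\Gamma(M)\to A$ of degree one. By \eqref{eq:dual}
it is an element of $H^0(K-M)=E$.

(3) The plane model is not a conic, so $\Sigma_2\subset H^0(2M)$. By
\eqref{eq:dual} and $h^0(K-2L)=0$ we have $H^0(2M)=\Hom(\Gamma(2L),A)_2$. Every
non-zero ideal of $A$ contains $A_3$, so it suffices to show that $h$ kills
$\Gamma(2L)_1=H^0(K+2L)$. It kills the subspaces $W\cdot H^0(2L)$ and
$E\cdot EV=E\cdot H^0(K+L)$. We show that these two span.

Consider the sequence $0\to\OO_C\to E\otimes L\to 2L\to0$ and its twist by $K$,
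with connecting maps
\[
\delta\colon H^0(2L)\to H^1(\OO_C),\qquad
\delta'\colon H^0(K+2L)\to H^1(K)=\CC .
\]
The image of $\delta$ is $(UE)^\perp$, and the kernel of $\delta'$ is
$E\cdot H^0(K+L)$. Take $\eta\in W\setminus UE$. There is $b\in H^0(2L)$ such
that $\delta'(\eta b)=\langle\eta,\delta(b)\rangle\ne0$, as required.

(4) We have $UE\cdot V=E\cdot H^0(K+M)=H^0(2K)$ by the pencil trick, since
$H^1(2M)=0$. So $aA_2=0$, and $a=0$ by Gorenstein duality.
\end{proof}

\subsection{Vanishing of the obstructions}

\begin{thm}\label{thm:vanishing}
For $(C,\Lambda)$ as in the Main Theorem, $\TT^2_{-2}=0$.
\end{thm}

\begin{proof}
By \eqref{eq:JZ} and \eqref{eq:base} it suffices to show that
$\TT^2(S_0/S;A)$ and $\TT^2(R/S_0;A)$ vanish in degree $-2$.

\smallskip
\emph{First step: the scroll.} The ideal of the scroll is generated by
\[
Q_i:=(u_{i+1}e_0)(u_{i+2}e_1)-(u_{i+1}e_1)(u_{i+2}e_0),\qquad i=0,1,2 .
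\]
Their syzygies are generated by $\sigma(e):=\sum_i(u_ie)[Q_i]$, for $e\in E$.
For every $j$, the element $(u_je_1)\sigma(e_0)-(u_je_0)\sigma(e_1)$ is a Koszul
relation. Let $\lambda$ be a cocycle of degree $-2$. By Lemma \ref{lem:A}(1),
$\lambda(\sigma(e))=\sum_ic_iu_ie$ for some scalars $c_i$. So $\lambda$ is the
coboundary of $[Q_i]\mapsto c_i$.

\smallskip
We turn to $\TT^2(R/S_0;A)$. Let $\cF:=J_2\otimes S_0(-2)$ and
$Z:=\ker(\cF\to J)$. Every element of $Z$ is the image of a syzygy of $I$, so
$Z$ is generated in degree three. Let $\lambda\colon Z\to A$ be a cocycle of
degree $-2$. We shall make it zero by subtracting two coboundaries.

\smallskip
\emph{Second step: the quadrics $\rho_ie$.} For $u\in U$ set
\[
r_i(u):=(ue_1)[\rho_ie_0]-(ue_0)[\rho_ie_1]\in Z .
\]
In $\cF$ we have $(ve)r_i(u)=(ue)r_i(v)$. By Lemma \ref{lem:A}(2) there are
scalars $a_i,b_i$ with $\lambda(r_i(u))=a_iue_1-b_iue_0$ for all $u$. We subtract
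the coboundary of $[\rho_ie_0]\mapsto a_i$, $[\rho_ie_1]\mapsto b_i$,
$[\theta(q)]\mapsto0$. Then $\lambda$ kills all the $r_i(u)$.

Now we pass to the free bigraded $B$-module
\[
\cB:=\cB'\oplus\cB'',\qquad\cB':=\bigoplus_{i=0}^mB[\rho_i],\qquad
\cB'':=B\otimes_\CC\Sigma_m .
\]
We write $[q]$ for $1\otimes q$, and we give $[\rho_i]$ and $[q]$ the bidegrees
$(1,2)$ and $(2,2)$. Define $\beta\colon\cB\to B$ by $[\rho_i]\mapsto\rho_i$ and
$[q]\mapsto\theta(q)$. There is a surjection
\[
\cF\to\bigoplus_j\cB_{j,j},\qquad[\rho_ie]\mapsto e[\rho_i],\quad
[\theta(q)]\mapsto[q].
\]
Its kernel is generated by the $r_i(u)$, because $e_0,e_1$ is a regular sequence
in $B$ and $B_{j-1,j}=UB_{j-1,j-1}$. So $\lambda$ descends to an $S_0$-linear map
on $\bigoplus_j(\ker\beta)_{j,j}$. It kills the images of the Koszul relations,
and in particular the elements
\begin{equation}\label{eq:kos}
ee'\bigl(\rho_i[\rho_j]-\rho_j[\rho_i]\bigr),\qquad
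e\bigl(\rho_i[q]-\theta(q)[\rho_i]\bigr),
\end{equation}
where $e,e'\in E$ and $q\in\Sigma_m$.

\smallskip
\emph{Third step: the quadrics $\theta(q)$.} Let $q\in\Sigma_{m-1}$. The map
$\varepsilon$ kills $u_{i+1}\theta(u_{i+2}q)-u_{i+2}\theta(u_{i+1}q)$. By Lemma
\ref{lem:koszul}(1) and (2), there is a unique $z_i(q)\in(\ker\beta)_{2,3}$ whose
component in $\cB''$ is
\begin{equation}\label{eq:z}
u_{i+1}[u_{i+2}q]-u_{i+2}[u_{i+1}q].
\end{equation}
Lemma \ref{lem:A}(1) applies to $e\mapsto\lambda(ez_i(q))$. It gives linear maps
$\mu_i\colon\Sigma_{m-1}\to U$ such that
\[
\lambda(ez_i(q))=\mu_i(q)e\qquad\forall e\in E .
\]

The element $\sum_iu_iz_i(q)$ lies in $\cB'_{2,4}\cap\ker\beta$. By Lemma
\ref{lem:koszul}(2) and \eqref{eq:kos}, $\lambda$ kills its product with any
$ee'$. This says that $\bigl(\sum_iu_i\mu_i(q)\bigr)ee'=0$ in $A_2$. By Lemma
\ref{lem:A}(3), $\sum_iu_i\mu_i(q)=0$ in $\Sigma_2$. Hence
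\[
\mu_i(q)=\psi_{i+2}(q)u_{i+1}-\psi_{i+1}(q)u_{i+2}
\]
for unique linear forms $\psi_0,\psi_1,\psi_2$ on $\Sigma_{m-1}$.

For $q'\in\Sigma_{m-2}$, the element $\sum_iz_i(u_iq')$ lies in
$\cB'_{2,3}\cap\ker\beta=0$. So $\sum_i\mu_i(u_iq')=0$, which means that
$\psi_i(u_jq')=\psi_j(u_iq')$ for all $i,j$. Therefore there is a linear form
$\psi$ on $\Sigma_m$ such that $\psi_i(q)=\psi(u_iq)$. We subtract from $\lambda$
the coboundary of $[\theta(q)]\mapsto\psi(q)$, $[\rho_ie]\mapsto0$. This does
not affect the second step, and now
\begin{equation}\label{eq:zero}
\lambda(ez_i(q))=0\qquad\text{for all }e,\ i,\ q .
\end{equation}

\smallskip
\emph{Fourth step: $\lambda=0$.} Let $\sigma\in(\ker\beta)_{3,3}$, with component
$\sigma''$ in $\cB''$. We must show that $\lambda(\sigma)=0$. Let
$\pi\colon\cB''\to B$ be the $B$-linear map $[q]\mapsto q$. Its kernel is
generated by the elements \eqref{eq:z}. Indeed, these generate the syzygies of
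the ideal $(U)^m\subset\Sigma$, and $B$ is free over $\Sigma$.

Applying $\varepsilon$ to $\beta(\sigma)=0$ we find
$f\cdot\varepsilon(\pi(\sigma''))=0$. By Lemma \ref{lem:koszul}(1),
\[
\pi(\sigma'')=\sum_iq_i\rho_i,\qquad q_i\in\Sigma_{m-1}.
\]
For $u\in U$ consider
\[
y:=u\sigma-\sum_i\bigl(\rho_i[uq_i]-\theta(uq_i)[\rho_i]\bigr)
\in(\ker\beta)_{3,4}.
\]
Its component in $\cB''$ is killed by $\pi$. So $y$ is the sum of a
$B_{1,1}$-linear combination of the $z_i(q)$ and of an element of
$\cB'_{3,4}\cap\ker\beta$. By Lemma \ref{lem:koszul}(2), the latter is a
combination of the $\rho_i[\rho_j]-\rho_j[\rho_i]$ with coefficients in $E$.

We multiply by $e\in E$ and apply $\lambda$. By \eqref{eq:kos} and
\eqref{eq:zero} we obtain $(ue)\lambda(\sigma)=0$. This holds for all $u$ and
$e$, so $\lambda(\sigma)=0$ by Lemma \ref{lem:A}(4).
\end{proof}

\subsection{The Torelli theorem}\label{ssec:main}

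\begin{lem}\label{lem:smooth}
If $\Lambda$ is general, the cubic hypersurface $F=0$ is smooth.
\end{lem}

\begin{proof}
A singular point is a non-zero $a\in V/W$ whose square vanishes in $R_2/WV$. Let
$D$ be a general effective divisor of degree $g-2$. The pencil $W_0:=H^0(K-D)$
has base divisor $D$. By the pencil trick $W_0V$ has dimension $2g-1$, so
$W_0V=H^0(2K-D)$. Thus $V/W_0$ and $R_2/W_0V$ are spaces of sections over the
reduced scheme $D$, and no non-zero element of $V/W_0$ has square zero. Since
$\dim WV\le2g-1$ for every pencil $W$, the spaces $R_2/WV$ form a vector bundle
near $W_0$. As $\p(V/W)$ is compact, the same property holds for all $W$ near
$W_0$.
\end{proof}

We can now prove the Main Theorem of the introduction.

\begin{thm}\label{thm:main}
Let $C$ be a smooth canonical curve, either of genus $g\ge11$ and Clifford index
at least $3$, or general of genus $g\ge7$. For every marking $\Lambda$, with
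Macaulay cubic $F$, the pair $(X_F,\Lambda_F)$ is a complete marked scheme, and
the assertions \textup{(1)--(4)} of the Main Theorem hold.
\end{thm}

\begin{proof}
Since $C$ is not a cone, $\TT^1_{-1}\neq0$ by Proposition \ref{prop:ext}. By the
same proposition and Theorem \ref{thm:vanishing}, there is a complete marked
scheme with Macaulay polynomial $F$. By Proposition \ref{prop:formula} it is
$(X_F,\Lambda_F)$. Now (2) is Corollary \ref{cor:sections}.

Let $\hat R=\hat S/\hat I$ be the coordinate ring of $X_F$. By (2), $R$ and $I$
are the reductions of $\hat R$ and $\hat I$ modulo a regular sequence of linear
forms. So for $p\in\hat R_1^*$ the map $\de_p\colon\hat I\to\hat R$ induces a map
$I\to R$, which lifts $\tilde\kappa(p)$. As $X_F$ is complete, the injection
\eqref{eq:red} is an isomorphism. Finally, $V^*$ injects into
$\Hom_S(I,R)_{-1}$, and by a theorem of Wahl the quotient is dual to the
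cokernel of the Wahl map; see \cite{W1} and \cite[Corollary 1.6]{W2}. Hence
$\dim\cG_F=g+c$ and $\dim\TT^1_{-1}=c+2$. This proves (1), and (3) follows from
(1) and (2).

For (4), the curve sections of $X_F$ through $\Lambda_F$ are parametrised by the
Grassmannian of two-dimensional subspaces of $\TT^1_{-1}$, which has dimension
$2c$. The smooth ones form a non-empty open set. They are canonical curves,
being aG with $s=1$. An isomorphism between two of them, as marked curves,
induces a graded automorphism of $A$ carrying one subspace to the other. Such an
automorphism is a linear map preserving $F$ up to a scalar. By Lemma
\ref{lem:smooth} these form a finite group modulo the scalars, and the scalars
act trivially on the Grassmannian.
\end{proof}

\begin{cor}\label{cor:generic}
Let $g\ge7$. The map sending a marked canonical curve of genus $g$ to the
projective equivalence class of its cubic is generically injective if and only
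if $g=10$ or $g\ge12$.
\end{cor}

\begin{proof}
The Wahl map of a general curve is surjective for $g=10$ and $g\ge12$ by
\cite{CHM}. For $g\le9$ its source is too small. A general curve of genus $11$
lies on a $K3$ surface \cite{MM}, so its Wahl map is not surjective \cite{W1}.
Now apply (3) and (4).
\end{proof}

\begin{rmk}\label{rmk:sharp}
For a trigonal curve and a general $\Lambda$ the cubic is the Fermat one
\cite{DZ1}. A tetragonal curve lies on a threefold scroll, which a general
$\Lambda$ meets in a rational normal curve of degree $g-3$. The ideal of this
curve is contained in $F^\perp$, so $F$ is given by a linear form on
$H^0(\OO_{\p^1}(3g-9))$. Such cubics have at most $3g-12$ moduli, whereas marked
tetragonal curves of genus $g\ge7$ have $4g-1$.
\end{rmk}

\subsection{The Schottky problem}
Consider the cubics $F$ in $g-2$ variables such that $F^\perp_1=0$. Their apolar
rings have the same Hilbert function, so they form a flat family. Let $\cD_g$ be
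the locus of those $F$ for which the multiplication
\[
\sym^2(F^\perp_2)\to T_4
\]
has corank at least $g$. This corank is $\dim\cG_F$. We give $\cD_g$ the reduced
structure. Let $\cJ_g$ be the irreducible set of the Macaulay cubics of marked
smooth canonical curves of genus $g$.

\begin{thm}\label{thm:schottky}
Let $F$ be the cubic of a marked curve as in the Main Theorem, with surjective
Wahl map. Then $\cJ_g$ contains a Zariski neighbourhood of $F$ in $\cD_g$. In
particular, for $g=10$ and $g\ge12$, the set $\cJ_g$ is dense in an irreducible
component of $\cD_g$.
\end{thm}

\begin{proof}
Property $N_2$ is open, by semicontinuity of Betti numbers. Where it holds, the
condition $\TT^2_{-2}=0$ is open too. Indeed, the coboundaries of degree $-2$
form a space of constant dimension by Lemma \ref{lem:low}. By Gorenstein duality
the space of cocycles is dual to $(Z/Z_0)_5$, which is the cokernel of the map
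of vector bundles $\wedge^2F^\perp_2\otimes T_1\to Z_5$.

So $F$ has a neighbourhood $\cD^\circ$ in $\cD_g$ on which $N_2$ holds,
$\TT^2_{-2}=0$, and the spaces $\cG_{F'}$ form a vector bundle $\cG$ of rank $g$.
For $F'\in\cD^\circ$ we then have $\dim\TT^1_{-1}=2$. By Propositions
\ref{prop:ext} and \ref{prop:formula}, $X_{F'}\subset\p(\cG_{F'})$ is an aG curve
with Macaulay cubic $F'$. It has the Hilbert function of a canonical curve.

On the total space of $\cG$, the equations \eqref{eq:system} are a linear system
with regular coefficients and exactly one solution at each point. That space is
reduced, so the solution is regular. Hence the curves $X_{F'}$ are the fibres of
a closed subscheme of $\p(\cG)$. This subscheme is flat over $\cD^\circ$, because
the Hilbert polynomial is constant. The fibre $X_F\cong C$ is smooth, so the
nearby fibres are smooth, and they are canonical curves.

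For $g=10$ and $g\ge12$ this applies to a general element of $\cJ_g$. So
$\cJ_g\subset\cD_g$ by semicontinuity, and $\cJ_g$ contains a non-empty open
subset of $\cD_g$.
\end{proof}

Like the Andreotti-Mayer theorem for Jacobians, Theorem \ref{thm:schottky}
identifies one component; we make no claim on the other components of $\cD_g$.

\subsection{The case $s=0$}
We end with varieties of arbitrary dimension. For a smooth variety $X$, let
$\II_{ij}$ be the ideal sheaf of the diagonal $x_i=x_j$ in $X^t$. Let
$\Delta_i\cong X\times X$ be the locus where all the coordinates other than the
$i$-th coincide.

\begin{lem}\label{lem:diag}
If $t\ge4$, the ideal sheaf of the reduced union
$\Delta_1\cup\dotsb\cup\Delta_t$ is $\sum\II_{ij}\II_{hl}$, where the sum is
over distinct indices $i,j,h,l$.
\end{lem}

\begin{proof}
At a point outside the union there are distinct indices with $x_i\ne x_j$ and
$x_h\ne x_l$. So the sum has the right zero set. At a point of $\Delta_1$ with
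$x_1\ne x_2$, the sum contains $\II_{hl}$ for all $h,l\ge2$, and the assertion
holds there. By symmetry, it remains to show that the sum is radical along the
small diagonal.

Using analytic coordinates we may assume that $X$ is a vector space, with space
of linear forms $Y$. Let $\Xi\subset\CC^t$ be the hyperplane of the vectors with
sum zero, and let $\xi_{ij}\in\Xi$ be the difference of the $i$-th and $j$-th
basis vectors. Our ideal is extended from the ideal of $\sym(\Xi\otimes Y)$
generated by the products $(\xi_{ij}\otimes y)(\xi_{hl}\otimes y')$.

The matrices in $\Xi\otimes\Xi$ with zero diagonal form the sum of two
non-isomorphic irreducible representations of the symmetric group. One is
$\wedge^2\Xi$. The other is the space $\Xi^+$ of the quadrics through the $t$
points of $\p^{t-2}$ given by the coordinate functions on $\Xi$. The tensors
$\xi_{ij}\otimes\xi_{hl}$ have non-zero components in both, so they span the sum.
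Hence our ideal is generated by
\[
(\wedge^2\Xi\otimes\wedge^2Y)\oplus(\Xi^+\otimes\sym^2Y),
\]
and the quotient is $\bigoplus_j\bigl(\sym\Xi/(\Xi^+)\bigr)_j\otimes\sym^jY$. The
$t$ points are in linearly general position and $t\le2(t-2)$, so their ideal is
generated by quadrics \cite{GL}. Thus the quotient is reduced.
\end{proof}

\begin{thm}\label{thm:cy}
Let $X$ be a smooth projective variety of dimension $n\ge2$ with
$\omega_X\cong\OO_X$ and $H^i(\OO_X)=0$ for $0<i<n$. Let $\cH$ be an ample line
bundle, and embed $X$ by $\cL=\cH^{\otimes k}$ with $k\gg0$. Then for every
marking $\Lambda$, with Macaulay polynomial $F$ of degree $n+1$, we have
$(X,\Lambda)\cong(X_F,\Lambda_F)$. Every marked scheme with Macaulay polynomial
$F$ which is not a cone is a linear section of $X$.
\end{thm}

\begin{proof}
For $k\gg0$ the embedding is projectively normal and satisfies $N_2$ by
\cite{EL}. It is aG by Kodaira vanishing. Write $V=H^0(\cL)$, let $R=S/I$ be the
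coordinate ring, and let $\cN$ be the normal bundle. By Corollary
\ref{cor:sections} and Proposition \ref{prop:formula}, we only have to show that
$(X,\Lambda)$ is complete. We shall use Serre vanishing finitely many times,
always independently of $\Lambda$.

Let $\cP$ be the bundle of principal parts of $\cL$. There are exact sequences
\[
0\to\cP^*\to V^*\otimes\OO_X\to\cN(-1)\to0,\qquad
0\to\cL^{-1}\to\cP^*\to T_X\otimes\cL^{-1}\to0 .
\]
Since $n\ge2$, they give $\Hom(I,R)_{-1}=H^0(\cN(-1))=V^*$ for $k\gg0$. So
$\tilde\kappa$ is the injection \eqref{eq:red}. By the Koszul resolution of $A$
over $R$, it is surjective provided that $\Ext^i_R(I/I^2,R)_{-1-i}=0$ for
$1\le i\le n+1$. As $\omega_R\cong R$, this group is dual to the local cohomology
group $H^{n+1-i}_{R_+}(I/I^2)_{i+1}$. Hence it suffices to prove the following:
\begin{enumerate}
\item[(a)] $H^i(\cN^*(t))=0$ for $i\ge1$ and $2\le t\le n$;
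\item[(b)] the map $I_t\to H^0(\cN^*(t))$ is surjective for $t=n+1\ge3$;
\item[(c)] the kernel of this map is $(I^2)_t$ for $t=n+2\ge4$.
\end{enumerate}
Assertion (b) is due to Wahl \cite{W2}; we include the short argument.

Let $\Delta\subset X\times X$ be the diagonal. The bundle $\cN^*(1)$ is the kernel
of $V\otimes\OO_X\to\cP$. So it is the direct image of
$\II_\Delta^2\otimes(\cL\boxtimes\OO_X)$ under the second projection. The higher
direct images vanish, because $\cL$ is very ample and has no higher cohomology.
Therefore
\[
H^i(\cN^*(t))=H^i\bigl(X\times X,\II^2_\Delta\otimes(\cL\boxtimes\cL^{t-1})\bigr),
\]
and (a) follows from Serre vanishing.

Let $\sigma\in V^{\otimes t}=H^0(X^t,\cL^{\boxtimes t})$ have image $\Phi\in I_t$.
By the Leibniz rule, the class of $\Phi$ in $H^0(\cN^*(t))$ is
$\sum_i\sigma|_{\Delta_i}$. The ideal $\II_{12}\II_{13}$ vanishes on $\Delta_i$ for
$i\ne1$, and restriction to $\Delta_1$ maps it onto $\II_\Delta^2$. After twisting
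by $\cL^{\boxtimes t}$ this map is surjective on sections for $k\gg0$. This
proves (b).

For (c), let $\Phi$ be in the kernel and choose $\sigma$ symmetric. Then $\sigma$
vanishes on every $\Delta_i$. By Lemma \ref{lem:diag} and Serre vanishing,
$\sigma$ is a sum of sections of the sheaves
$\II_{ij}\II_{hl}\otimes\cL^{\boxtimes t}$. By the K\"unneth formula, the image in
$S_t$ of such a section lies in $I_2I_2S_{t-4}$. So $\Phi\in I^2$.
\end{proof}

\end{document}
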